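\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Near-Optimal Control of Quantum Systems of Any Size with Strong Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a continuously monitored $N$-level system with isotropic noise and strong feedback, we determine the smallest achievable steady-state error to within a factor of ten, for every $N$, every observable and every noise strength. The previous bounds for this problem differ by a factor of $N-1$ and require high purity. A single locally optimal protocol achieves our upper bound. For a broad class of observables we prove that this protocol is \emph{globally} optimal as $N\to\infty$, both in the steady state and in the time needed to purify a completely mixed state. For equispaced eigenvalues with a fixed range, the optimal error under weak noise grows as $\ln N$, and we obtain the exact coefficient.
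\end{abstract}

\maketitle

A quantum system can be held near a pure state in spite of noise if it is monitored continuously and the record is used to steer it~\cite{WMbook}. When control rotations are fast, the accuracy is limited by the rate at which the measurement supplies information. For a qubit this limit is well understood~\cite{Jacobs03,WB08}, and imperfect detectors have also been treated~\cite{imperfect}. For larger systems there are protocols that speed up purification~\cite{CJ06,CW11}, bounds on its long-time rate~\cite{CW11,Liu26}, and general bounds on the fidelity that feedback can reach~\cite{fidelity}. These results do not tell us how the best steady-state error depends on the size of the system and on the observable.

The closest work is that of Shabani and Jacobs~\cite{SJ08}. At high purity they found the locally optimal protocols (LOP's), which reduce the error as fast as possible in each time-step, and they showed that the LOP is globally optimal for a qutrit with equispaced eigenvalues. For $N$ levels, building on Ref.~\cite{JL07}, they confined the optimal steady-state error to the interval
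\begin{equation}
\frac{\beta}{4k\delta^2}\;\le\;\Delta_{\rm opt}\;\le\;\frac{\beta(N-1)}{4k\delta^2},
\label{old}
\end{equation}
to first order in $\beta/k$. Here $\beta$ is the noise strength, $k$ is the measurement strength, and $\delta$ is the range of the eigenvalues of the observable.

Here we replace the factor $N-1$ between these bounds by a universal constant, and for many observables by $1+o(1)$. In doing so we show that one particular LOP is close to globally optimal for all systems. We retain the assumptions of strong feedback and efficient detection, but make no expansion about a pure state.

Let $X$ be the observable. Strong feedback allows the controller to measure $X_t=U_tXU_t^\dagger$, where the unitary $U_t$ may depend in any measurable way on the past record and on private randomness. We call any such rule a protocol. The state obeys the stochastic master equation (SME)
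\begin{align}
d\rho={}&-k[X_t,[X_t,\rho]]\,dt+\Gamma(I/N-\rho)\,dt\nonumber\\
&+\sqrt{2k}\,(X_t\rho+\rho X_t-2\Tr[X_t\rho]\rho)\,dW .
\label{SME}
\end{align}
The term in $\Gamma$ is the isotropic noise. It raises the linear entropy of a pure state at the rate $\beta=2\Gamma(N-1)/N$, which is the noise strength of Ref.~\cite{SJ08}.

Let $\lambda_0\ge\dots\ge\lambda_{N-1}$ be the eigenvalues of $\rho$, and put $\Delta=1-\lambda_0$. The leading eigenvector can be rotated onto the target state at will, so the probability of success is $P(t)=\E\lambda_0(t)$, where $\E$ averages over records. The steady-state error of a protocol is
\[
\Delta_{\rm ss}=\limsup_{T\to\infty}\frac1T\int_0^T\E\Delta(t)\,dt ,
\]
and $\Delta_{\rm opt}$ is its infimum over all protocols.

Write the eigenvalues of $X$, not all equal, as $x_1\ge\dots\ge x_N$, and pair them from the outside in. For $l\le L\equiv\lfloor N/2\rfloor$ define
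\begin{gather*}
g_l=x_l-x_{N+1-l},\qquad c_l=(x_l+x_{N+1-l})/2,\\
G_l=g_1^2+\dots+g_l^2 ,
\end{gather*}
so that $g_1=\delta$. In the \emph{nested protocol}, the controller diagonalizes $\rho$ at the times $0,h,2h,\dots$, with the eigenvalues in decreasing order. Until the next such time it measures the observable that in this basis is
\begin{equation}
X_{\rm nest}=\bigoplus_{l=1}^{L}
\begin{pmatrix}c_l&g_l/2\\ g_l/2&c_l\end{pmatrix}\oplus(x_{L+1}),
\label{nest}
\end{equation}
where the last block is present only for odd $N$. The first block makes this an LOP as $h\to0$, by Theorem 1 of Ref.~\cite{SJ08}, and for $N\le4$ it is the protocol given there. We denote by $\Delta_{\rm nest}$ the limit superior of its steady-state error as $h\to0$.

Our bounds involve two times and one rate,
\begin{gather}
\tau=\frac1{2k}\sum_{i=1}^{N-1}\frac1{G_{\lceil i/2\rceil}},\qquad
\sigma=\frac{N}{2kG_L},\label{tau}\\
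\gamma=\frac{4k}{N-1}\Tr\big[(X-\Tr[X]/N)^2\big].\nonumber
\end{gather}
We set $a=\beta\tau/2$ and $\epsilon=\sigma/\tau$. The main result is the following.

\begin{theo}\label{main}
For all $N\ge2$, all $X$, and all $k,\Gamma>0$,
\begin{equation}
C\,(1-e^{-a})\le\Delta_{\rm opt}\le\Delta_{\rm nest}\le1-e^{-a},
\label{bounds}
\end{equation}
where $C=\max\{1/10,\;1-\sqrt{\pi\epsilon}\}$. In addition,
\begin{equation}
\Delta_{\rm opt}\ge a/(\gamma\tau+5a).
\label{detbound}
\end{equation}
\end{theo}

The form of Eq.~(\ref{bounds}) has a simple meaning. The noise resets the state to $I/N$ at random times, and recovery from a reset takes a time of about $\tau$. We will prove that no protocol recovers much faster than this (Lemma~\ref{limit}), and that the nested protocol recovers this fast (Lemma~\ref{chain}).

In the proofs we choose the unit of time so that $8k=1$, and write $n=N-1$. We use the linear form of the SME~\cite{WMbook,BG09}. In it the record $Y$ is a Wiener process under a reference measure, with expectation $\E_0$. The state is $\rho=\tilde\rho/\Tr\tilde\rho$, and the true measure has the density $\Tr\tilde\rho$, which is a martingale with mean one. Thus $P=\E_0\lambda_{\max}(\tilde\rho)$. The unnormalized state satisfies
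\begin{align}
\tilde\rho_T={}&e^{-\Gamma T}M_T\rho_0M_T^\dagger\nonumber\\
&+\int_0^T\Gamma e^{-\Gamma(T-t)}\,\Tr[\tilde\rho_t]\,
\frac{M_{T,t}M_{T,t}^\dagger}{N}\,dt ,
\label{duhamel}
\end{align}
where $dM=(X_t\,dY/2-X_t^2\,dt/8)M$, $M_0=I$, and $M_{T,t}=M_TM_t^{-1}$.

Suppose that $\Gamma=0$ and that $\tilde\rho$ has eigenvalues $z_i>0$. Let $X_{ij}$ be the elements of $X_t$ in its eigenbasis. For a smooth function $\phi$, the drift of $\Tr\,\phi(\tilde\rho)$ is
\begin{equation}
\frac12\sum_{ij}|X_{ij}|^2\kappa(z_i,z_j),\quad
\kappa(z,z')=zz'\frac{\phi'(z)-\phi'(z')}{z-z'},
\label{drift}
\end{equation}
with $\kappa(z,z)=z^2\phi''(z)$. To see this, apply It\^o's rule with the divided-difference formula for the second derivative of a trace function~\cite{Bhatia}. Each divided difference of $\phi'$ is multiplied by $|X_{ij}|^2(z_i+z_j)^2/8$ from the It\^o term, and by $-|X_{ij}|^2(z_i-z_j)^2/8$ from the double commutator.

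Our first lemma is a speed limit for all protocols. Its proof draws on Arimoto's use of $p$-norms in the strong converse for channel coding~\cite{Arimoto}. We truncate the norm at a moving threshold, which makes the bound sensitive to the whole spectrum of $X$.

\begin{lemma}\label{limit}
Let $\Gamma=0$, $\rho(0)=I/N$, and $\tau'=\tau-\sigma\ln2$. Define
\[
\bar P(T)=\exp\big[-(\sqrt{\tau'}-\sqrt T)^2/\sigma\big]\quad\text{for }0<T<\tau',
\]
and $\bar P(T)=1$ for $T\ge\tau'$. Every protocol satisfies $P(T)\le\bar P(T)$. Moreover,
\begin{equation}
\int_0^\tau\bar P(t)\,dt\le\sqrt{\pi\epsilon}\;\tau .
\label{area}
\end{equation}
\end{lemma}

\begin{proof}
We begin with an inequality for $X$. Let $G(y)$ interpolate linearly between $G(0)=0$ and the values $G(l)=G_l$, and let it be constant for $y\ge L$. This function is concave. Take $0<m\le N$, put $l=\lceil m/4\rceil\le L$, and let $X'=X_t-c_l$. For any $u_i\in[0,1]$ and any orthonormal basis,
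\begin{equation}
\sum_iu_i(X'^2)_{ii}\le\frac{g_l^2}{4}\Big(\sum_iu_i-m\Big)+G(m/4).
\label{budget}
\end{equation}
Indeed, $\sum_iu_i(X'^2-g_l^2/4)_{ii}$ is at most the trace of the positive part of $X'^2-g_l^2/4$. Only the pairs $x_j,x_{N+1-j}$ with $j<l$ contribute to this trace. Their two distances from $c_l$ are at least $g_l/2$ and sum to $g_j$, so each pair contributes at most $g_j^2-g_jg_l\le g_j^2-g_l^2$. The sum over $j<l$ of the last expression is $G(m/4)-mg_l^2/4$, which gives Eq.~(\ref{budget}).

Next fix $p>1$ and put $\eta=1-1/p$. Define
\[
\phi(z)=\begin{cases}z^p/p,&z\le1,\\ z-\eta,&z>1,\end{cases}
\qquad u(z)=\min(z,1)^p .
\]
These functions satisfy
\begin{gather}
z\phi'-\phi=\eta u,\qquad \phi\ge\max(0,z-\eta),\nonumber\\
\kappa(z,z')\le p\eta\,[u(z)+u(z')]/2 .
\label{props}
\end{gather}
For the last relation, note that $\kappa(z,z')$ is the mean, over $\mu$ between $1/z$ and $1/z'$, of the function that equals $p\eta\mu^{-p}$ for $\mu>1$ and zero for $\mu<1$. If the interval lies in $\mu\le1$ the mean is zero. Otherwise, discarding the part with $\mu<1$ cannot lower the mean, and on the remainder convexity bounds the mean by the average of the two end values.

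The function $\phi''$ jumps at $z=1$. To apply Eq.~(\ref{drift}), replace $\phi(z)$ and $u(z)$ by the averages of $r\phi(z/r)$ and $r\,u(z/r)$ over a smooth density for $r$, supported near $1$ and with mean $1$. This preserves Eq.~(\ref{props}) and $0\le u\le1$. The width of the density is sent to zero at the end.

Now let the deterministic functions $m(t)$ and $\theta(t)>0$ solve
\[
\dot m=-\frac p2\,G(m/4),\qquad
\frac{\dot\theta}{\theta}=\frac{p\,g_l^2}{8},\qquad l=\lceil m/4\rceil ,
\]
with $m(0)=Ne^{-\xi}$ for some $\xi>0$. Equation~(\ref{SME}) is unchanged when a scalar is subtracted from $X_t$, so we may use its linear form with $X'=X_t-c_{l(t)}$ in place of $X_t$. Consider
\[
\Psi=\theta\,\big[\eta m+\Tr\,\phi(\tilde\rho/\theta)\big]\ge0 ,
\]
and let $u_i=u(z_i/\theta)$. By Eqs.~(\ref{drift}) and (\ref{props}), the drift of $\Psi$ is at most
\[
\eta\theta\Big[\frac{\dot\theta}{\theta}\Big(m-\sum_iu_i\Big)+\dot m+\frac p2\sum_iu_i(X'^2)_{ii}\Big].
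\]
By Eq.~(\ref{budget}) this is nonpositive, so $\Psi$ is a supermartingale. Choosing $\theta(0)=e^{\xi/p}/N$ gives $\Psi(0)=e^{-\eta\xi}$. As long as $m\ge1$, Eq.~(\ref{props}) gives $\Psi\ge\lambda_{\max}(\tilde\rho)$. Therefore
\begin{equation}
P(T)\le e^{-\eta\xi}\quad\text{if}\quad T\le\frac8p\int_{1/4}^{Ne^{-\xi}/4}\frac{dy}{G(y)} .
\label{PT}
\end{equation}

It remains to estimate the integral. Since $\int_{1/4}^1dy/G\ge1/G_1$ and $\int_{l-1}^ldy/G\ge1/G_l$ for $l\ge2$, we have $8\int_{1/4}^{N/2}dy/G\ge\tau$. Concavity gives $y/G(y)\le N/(2G_L)$ for $y\le N/2$, and hence
\[
8\int_{Ne^{-\xi}/4}^{N/2}\frac{dy}{G(y)}\le\sigma(\xi+\ln2).
\]
The condition in Eq.~(\ref{PT}) thus holds if $T\le(\tau'-\sigma\xi)/p$. For $0<T<\tau'$ take $p=\sqrt{\tau'/T}$ and $\xi=(\tau'-\sqrt{T\tau'})/\sigma$. This meets the condition and gives $e^{-\eta\xi}=\bar P(T)$.

Equation~(\ref{area}) is trivial if $\pi\epsilon\ge1$. Otherwise $\tau'/\sigma>2$, and the substitution $r=\sqrt{\tau'}-\sqrt t$ gives
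\[
\int_0^\tau\bar P\,dt\le\sigma\ln2+\sqrt{\pi\sigma\tau'}-\sigma(1-e^{-\tau'/\sigma})\le\sqrt{\pi\sigma\tau}.\qedhere
\]
\end{proof}

Our second lemma shows that the nested protocol does at least as well as a classical random walk. The idea is to compare it with Markovian feedback~\cite{WM93}, in which a rotation proportional to the record follows each measurement. Ticozzi and Viola used such feedback to move population one way down a ladder of levels~\cite{TV}. We use larger gains, which drive transitions in both directions and can reach the bottom much sooner.

\begin{lemma}\label{chain}
For each $R>0$ there is a nearest-neighbor Markov chain on $\{0,\dots,n\}$, with generator $\mathcal Q$ and absorbing state $0$, that has the following properties.

(i) From the uniform distribution, its absorption time $\Theta$ has mean at most $n\tau/N+O(1/R)$.

(ii) Let $1\ge v_0\ge\dots\ge v_n\ge0$, $\bar v=\sum_iv_i/N$, and $F_v(\rho)=\sum_iv_i\lambda_i$. One step of the nested protocol takes $\rho$ to a state $\rho'$ with
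\begin{align}
\E F_v(\rho')\ge{}&F_v(\rho)+h\sum_i\lambda_i\big[(\mathcal Qv)_i+\Gamma(\bar v-v_i)\big]\nonumber\\
&-O(h^{3/2}),
\label{step}
\end{align}
uniformly in $\rho$ and $v$ at fixed $R$.
\end{lemma}

\begin{proof}
For $1\le i\le n$ let $w_i=(X_{\rm nest})_{i-1,i}^2$. Thus $w_{2l-1}=g_l^2/4$, and $w_i=0$ for even $i$. Put $\nu_0=0$ and
\[
\nu_i=\sum_{j=1}^i\frac{w_j}{N-j}\;\ge\;\frac{G_{\lceil i/2\rceil}}{4n}>0 .
\]
Let $K_i=(N-i)^2/w_i$ if $w_i>0$, and $K_i=R$ otherwise. The chain jumps from $i$ to $i-1$ at the rate $K_i\nu_i^2$, and from $i-1$ to $i$ at the rate $K_i\nu_{i-1}^2$.

For (i), let $o_i$ be the mean time spent at $i\ge1$, summed over all starting points, and put $o_0=0$. The net number of jumps from $i$ to $i-1$ is one for each of the $N-i$ starting points $j\ge i$, and zero for the others. Hence
\[
\nu_i^2o_i-\nu_{i-1}^2o_{i-1}=(N-i)/K_i .
\]
The right side equals $\nu_i-\nu_{i-1}$ when $w_i>0$. When $w_i=0$ it is $O(1/R)$, and $\nu_i=\nu_{i-1}$. So $o_i=1/\nu_i+O(1/R)$, and the mean of $\Theta$ is $\sum_io_i/N\le n\tau/N+O(1/R)$.

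For (ii), work in the eigenbasis of $\rho$ and write $Z=X_{\rm nest}$. Since $\sqrt{K_i}(\nu_i-\nu_{i-1})=Z_{i-1,i}$, there is a real antisymmetric tridiagonal matrix $A$ for which $B=Z/2+A$ has
\[
B_{i-1,i}=\sqrt{K_i}\,\nu_i,\qquad B_{i,i-1}=-\sqrt{K_i}\,\nu_{i-1}.
\]
The rate of the jump $j\to i$ is then $|B_{ij}|^2$. Because $v$ is nonincreasing, $F_v(\rho)$ is the maximum of $\Tr[\mathrm{diag}(v)\,V\rho V^\dagger]$ over unitaries $V$. Choosing $V=e^{AY_h}$, with $Y_h$ the increment of the record, gives
\[
\E F_v(\rho')\ge\sum_iv_i\,\E_0[V\tilde\rho_hV^\dagger]_{ii}.
\]
Now $M_h=\exp(ZY_h/2-Z^2h/4)$. Expanding Eq.~(\ref{duhamel}) and using the Gaussian moments of $Y_h$, we find
\begin{align*}
\E_0[V\tilde\rho_hV^\dagger]={}&\rho+h(B\rho B^\dagger+D\rho+\rho D^\dagger)\\
&+h\Gamma(I/N-\rho)+O(h^{3/2}),
\end{align*}
where $D=A^2/2+AZ/2-Z^2/8$ obeys $D+D^\dagger=-B^\dagger B$. Since $\rho$ is diagonal, the $i$th diagonal element of the first bracket is $\sum_j(|B_{ij}|^2\lambda_j-|B_{ji}|^2\lambda_i)$. This is the master equation of the chain, and Eq.~(\ref{step}) follows.
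\end{proof}

The chain and the rotation $V$ serve only in the analysis. The protocol itself does not depend on $R$.

\begin{proof}[Proof of Theorem \ref{main}]
We first prove the upper bound. Let $v_i$ be the mean of $e^{-\Gamma\Theta}$ for the chain started at $i$. This is nonincreasing in $i$, because a walk from $i+1$ must pass through $i$. Also $v_0=1$, $(\mathcal Qv)_0=0$, and $(\mathcal Qv)_i=\Gamma v_i$ for $i\ge1$. The sum in Eq.~(\ref{step}) therefore equals $\Gamma(\bar v-\lambda_0)$. Adding Eq.~(\ref{step}) over many steps, and using $0\le F_v\le1$, shows that the long-run average of $P$ over the sampling times is at least $\bar v-O(\sqrt h)$.

Within a step $P$ falls by at most $O(h)$, since $\lambda_0$ is at least the population of the last leading eigenvector, whose mean changes at a bounded rate. Jensen's inequality and Lemma~\ref{chain}(i) give $\bar v\ge e^{-a-O(1/R)}$. Letting $h\to0$ and then $R\to\infty$ yields $\Delta_{\rm nest}\le1-e^{-a}$.

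For the lower bound, apply $\lambda_{\max}$ to Eq.~(\ref{duhamel}) and use its subadditivity. Conditioned on the past at time $t$, the matrix $M_{T,t}M_{T,t}^\dagger/N$ is a noiseless evolution of $I/N$ under some protocol, so Lemma~\ref{limit} applies to it. Since $\E_0\Tr\tilde\rho_t=1$, every protocol obeys
\[
\E\Delta(T)\ge\int_0^T\Gamma e^{-\Gamma t}\,[1-\bar P(t)]\,dt .
\]
Both factors in the integrand are nonincreasing. For $T\ge\tau$, Chebyshev's integral inequality on $[0,\tau]$ and Eq.~(\ref{area}) give
\[
\E\Delta(T)\ge(1-\sqrt{\pi\epsilon})(1-e^{-\Gamma\tau}).
\]
As $\Gamma\tau\ge a$, this proves Eq.~(\ref{bounds}) with the constant $1-\sqrt{\pi\epsilon}$.

To prove Eq.~(\ref{detbound}) we follow the determinant of $\rho$, which Liu \emph{et al.}~\cite{Liu26} used to bound purification rates without noise. Take $\Tr X=0$ and put $y=\Tr[X_t\rho]$. By Eq.~(\ref{duhamel}), $\rho$ is invertible for $t>0$. The measurement terms in Eq.~(\ref{SME}) have the form of the linear equation with $X_t-y$ in place of $X_t$. Equation~(\ref{drift}) with $\phi=\ln$ has $\kappa=-1$, and so
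\begin{align*}
d\ln\det\rho={}&-Ny\,dW-(n\gamma+Ny^2/2)\,dt\\
&+\Gamma\big(\Tr[\rho^{-1}]/N-N\big)\,dt .
\end{align*}
Let $f=(\det\rho)^{1/n}$. In $df/f$ the It\^o term $N^2y^2/(2n^2)$ is at least as large as the loss $Ny^2/(2n)$. The inequality of arithmetic and geometric means, applied to $\lambda_1,\dots,\lambda_n$ and to their inverses, gives $f\le\Delta/n$ and $f\,\Tr[\rho^{-1}]\ge n\lambda_0^{1/n}\ge n(1-\Delta)$. The drift of $f$ is thus at least
\[
-(\gamma+\Gamma N/n)\,\Delta/n+\Gamma(1-\Delta)/N .
\]
Since $f$ is bounded, averaging over time gives
\[
(\gamma+\Gamma N/n)\,\Delta_{\rm ss}\ge(\beta/2)(1-\Delta_{\rm ss}).
\]
Equation~(\ref{detbound}) follows because $\Gamma N/n\le2\beta$.

Finally we obtain the constant $1/10$. If $\epsilon\le1/4$ then $1-\sqrt{\pi\epsilon}>1/10$, so suppose that $\epsilon>1/4$. Equation~(\ref{budget}) with $m=N$ and all $u_i=1$ gives $\Tr[X'^2]\le G_L$, and hence $\gamma\le G_L/(2n)$. For $N\ge5$ this implies $\gamma\tau\le2N/(n\epsilon)\le10$. For $N\le4$ the bound $\tau\le4n/G_1$ implies $\gamma\tau\le2L\le4$. Equation~(\ref{detbound}) and the inequality $a\ge(1+a/2)(1-e^{-a})$ now give
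\[
\Delta_{\rm opt}\ge\frac{a}{10+5a}\ge\frac{1-e^{-a}}{10}.\qedhere
\]
\end{proof}

Theorem~\ref{main} sharpens both ends of Eq.~(\ref{old}). We have $a\le\beta(N-1)/(4k\delta^2)$, with strict inequality whenever $g_2>0$. For weak noise Eq.~(\ref{detbound}) becomes $\beta/(2\gamma)$, and $\gamma\le k\delta^2N/(N-1)$, so it improves the old lower bound for every $N\ge3$.

For one family of observables the bounds coincide at every $N$. Suppose that $x_2,\dots,x_{N-1}$ all lie midway between $x_1$ and $x_N$. Then $\gamma\tau=1$, so that
\[
\frac{a}{1+5a}\le\Delta_{\rm opt}\le\Delta_{\rm nest}\le a=\frac{\beta(N-1)}{4k\delta^2}.
\]
The LOP is therefore exactly optimal to first order in $\beta/k$. The case $N=3$ is the steady-state counterpart of the qutrit result of Ref.~\cite{SJ08}.

The bounds also meet whenever $\epsilon\to0$. Let $s^2$ be the variance of the $N$ eigenvalues of $X$. We saw above that $G_L\ge Ns^2$, while $G_l\le l\delta^2$ gives $\tau\ge(\ln N-1)/(k\delta^2)$. Hence for $N\ge3$
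\[
\epsilon\le\frac{\delta^2}{2s^2(\ln N-1)} .
\]
The nested protocol is thus asymptotically optimal, uniformly in the noise strength, for every sequence of observables with $s^2\ln N/\delta^2\to\infty$.

The standard example is that of equispaced eigenvalues, as for a component of angular momentum. Here $g_l=\delta(N+1-2l)/(N-1)$, which gives $G_l\ge l\delta^2/3$ and $0\le l\delta^2-G_l\le2l(l-1)\delta^2/(N-1)$. It follows that $1/G_l$ differs from $1/(l\delta^2)$ by at most $6/[(N-1)\delta^2]$. Therefore $\tau=[\ln N+O(1)]/(k\delta^2)$ and $\epsilon=O(1/\ln N)$, and at all noise strengths
\begin{equation}
\Delta_{\rm opt}=\Big(1-N^{-\beta/(2k\delta^2)}\Big)\Big[1+O\big(1/\sqrt{\ln N}\big)\Big].
\label{loglaw}
\end{equation}
The same formula holds for $\Delta_{\rm nest}$. For weak noise the leading term is $\beta\ln N/(2k\delta^2)$, so neither end of Eq.~(\ref{old}) has the correct order in $N$.

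The coefficient has a natural interpretation. A white-noise channel whose signal is confined to the range $\delta$ has the capacity $k\delta^2$, with or without feedback~\cite{KZZ}. To leading order, $\tau$ is the time this channel needs to carry the entropy $\ln N$ created by a reset.

We now turn to a finite horizon, for which the two lemmas show that purification has a sharp threshold at $\tau$.

\begin{theo}\label{horizon}
Let $\Gamma=0$ and $\rho(0)=I/N$. Every protocol has $P(T)\le\bar P(T)$. For $T>\tau$ the nested protocol has
\[
\liminf_{h\to0}P(T)\ge1-\frac{\sqrt{\pi\epsilon}\;\tau}{T-\tau}.
\]
Thus, as $\epsilon\to0$, the least time in which any fixed success probability in $(0,1)$ can be reached is $\tau[1+O(\sqrt\epsilon)]$, and the nested protocol achieves this.
\end{theo}

\begin{proof}
The first statement is Lemma~\ref{limit}. For the second, fix $R$ so large that the mean of $\Theta$ is at most $\tau$. Let $v_i(t)$ be the probability that the chain started at $i$ is absorbed by time $t$. This is nonincreasing in $i$, and it obeys $\dot v=\mathcal Qv$ and $F_{v(0)}=\lambda_0$. Applying Eq.~(\ref{step}) backward from $T$, one step at a time, gives
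\[
P(T)\ge\Pr(\Theta\le T)-O(\sqrt h).
\]
Letting $h\to0$, Lemma~\ref{limit} forces $\Pr(\Theta\le t)\le\bar P(t)$ for all $t>0$. Therefore
\begin{align*}
(T-\tau)\Pr(\Theta>T)&\le\int_\tau^\infty\Pr(\Theta>t)\,dt\\
&\le\int_0^\tau\Pr(\Theta\le t)\,dt\le\sqrt{\pi\epsilon}\;\tau ,
\end{align*}
where the middle step uses the bound on the mean of $\Theta$. The last statement follows from this and the form of $\bar P$.
\end{proof}

For equispaced eigenvalues the minimal purification time is therefore $\ln N/(k\delta^2)$ to leading order. The time guaranteed by the unbiased-basis protocol of Ref.~\cite{CJ06} is of order $N/(k\delta^2)$.

In summary, we have determined the optimal steady-state error under strong feedback and isotropic noise to within a factor of ten for all systems, and asymptotically exactly for a broad class of large ones. In both cases a locally optimal protocol, Eq.~(\ref{nest}), achieves the bound. We have not found the exact optimum for a general observable at fixed $N$, and the correction in Eq.~(\ref{loglaw}) decays slowly, so at moderate $N$ a constant factor separates our bounds. Closing that gap, and extending the results to inefficient detection, remain open problems.

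\begin{thebibliography}{99}

\bibitem{WMbook} H. M. Wiseman and G. J. Milburn, \emph{Quantum Measurement and Control} (Cambridge University Press, 2010).

\bibitem{Jacobs03} K. Jacobs, Phys. Rev. A \textbf{67}, 030301(R) (2003).

\bibitem{WB08} H. M. Wiseman and L. Bouten, Quant. Inform. Proc. \textbf{7}, 71 (2008).

\bibitem{imperfect} H. Li, A. Shabani, M. Sarovar, and K. B. Whaley, arXiv:1302.2726; Y. Jiang, X. Wang, L. Martin, and K. B. Whaley, arXiv:1910.02487.

\bibitem{CJ06} J. Combes and K. Jacobs, Phys. Rev. Lett. \textbf{96}, 010504 (2006).

\bibitem{CW11} J. Combes, H. M. Wiseman, K. Jacobs, and A. J. O'Connor, arXiv:1005.4230; J. Combes and H. M. Wiseman, arXiv:1105.0961.

\bibitem{Liu26} J. Liu, Z. Wang, F. Li, and D. Ma, arXiv:2607.09118.

\bibitem{fidelity} K. Kobayashi and N. Yamamoto, arXiv:1905.12250; E. O'Connor, H. Ma, and M. G. Genoni, arXiv:2503.19151.

\bibitem{SJ08} A. Shabani and K. Jacobs, \emph{Locally Optimal Control of Quantum Systems with Strong Feedback}, arXiv:0803.2705.

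\bibitem{JL07} K. Jacobs and A. P. Lund, Phys. Rev. Lett. \textbf{99}, 020501 (2007).

\bibitem{BG09} A. Barchielli and M. Gregoratti, \emph{Quantum Trajectories and Measurements in Continuous Time} (Springer, 2009).

\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997), Chap.~V.

\bibitem{Arimoto} S. Arimoto, IEEE Trans. Inf. Theory \textbf{19}, 357 (1973).

\bibitem{WM93} H. M. Wiseman and G. J. Milburn, Phys. Rev. Lett. \textbf{70}, 548 (1993).

\bibitem{TV} F. Ticozzi and L. Viola, arXiv:0705.1372.

\bibitem{KZZ} T. T. Kadota, M. Zakai, and J. Ziv, IEEE Trans. Inf. Theory \textbf{17}, 368 (1971).

\end{thebibliography}
\end{document}
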